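\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{itemsep=2pt,topsep=5pt}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{quest}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
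\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}

\title{A stable gravitational instanton with generic holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozuch proved that a linearly stable Ricci-flat ALF $4$-manifold with a bounded Killing field is locally hyperk\"ahler, and asked whether this holds for every stable gravitational instanton. We show that it does not. A quotient of a periodic Myers/Korotkin-Nicolai metric by a screw motion is complete, oriented and Ricci-flat, has quadratic curvature decay and holonomy $SO(4)$, and its Lichnerowicz operator is nonnegative.

In the positive direction, we remove the Killing field from Ozuch's theorem for circle-fibered ALF manifolds with a spin structure that is standard at infinity. Every Ricci-flat metric in this class is hyperk\"ahler.
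\end{abstract}

\maketitle

\section{Introduction}

A gravitational instanton is a complete, noncompact, oriented Ricci-flat $4$-manifold whose curvature decays quadratically \cite{LS}. The locally hyperk\"ahler ones are linearly stable, by the argument of Dai-Wang-Wei \cite{DWW}, whereas the Riemannian Schwarzschild metric has a negative mode \cite{GPY}. For compact simply connected Ricci-flat manifolds, a conjecture of Acharya \cite{Acharya} predicts that special holonomy is the only source of stability. Ozuch raised the corresponding problem for instantons.

\begin{quest}[{\cite[Question~1.1]{Oz}}]\label{quest}
Is every linearly stable gravitational instanton locally hyperk\"ahler?
\end{quest}

Earlier results pointed to a positive answer. Biquard-Ozuch \cite{BO} destabilized the Hermitian non-K\"ahler ALF instantons. Ozuch \cite[Theorem~1.2]{Oz} then proved the equivalence
\begin{equation}\label{eq:dichotomy}
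 g\text{ is linearly stable}\iff W^+=0\ \text{ or }\ W^-=0
\end{equation}
for all Ricci-flat ALF metrics with a nonzero bounded Killing field, including those of Li-Sun \cite{LS}. He also destabilized static metrics \cite[Theorem~1.10]{Oz}, and with them the periodic metrics of Myers and Korotkin-Nicolai \cite{Myers,KN}, whose ends are of Kasner type.

We answer Question~\ref{quest} in the negative. We also prove \eqref{eq:dichotomy}, with no symmetry assumption, for a class of spin ALF manifolds.

\subsection{Linear stability}

We keep the conventions of \cite{Oz}. Thus $\Delta=-\tr\nabla^2$, $(\delta h)_j=-\nabla^ih_{ij}$, and the operator $\cE=\nabla^*\nabla-2\mathring{\Rm}$ on symmetric $2$-tensors has quadratic form
\[
 \cQ(h)=\int\bigl(|\nabla h|^2-2\langle\mathring{\Rm}\,h,h\rangle\bigr)\,dv.
\]
We say that $h$ has \emph{finite energy} if $|\nabla h|^2+|\Rm|\,|h|^2$ is integrable. The metric is \emph{linearly stable} if $\cQ\geqslant0$ on smooth transverse-traceless tensors of finite energy. Throughout, $r\geqslant1$ is a smooth function comparable at infinity to the distance from a point, and $\|\cdot\|$ is the $L^2$ norm.

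\subsection{Stability without holonomy reduction}

\begin{theorem}\label{thm:main}
There is a complete, noncompact, oriented Ricci-flat $4$-manifold $(M,g)$ with $|\Rm|=\cO(r^{-2})$ and $\Rm\in L^2$ such that
\begin{enumerate}
\item neither $W^+$ nor $W^-$ vanishes identically, and the holonomy group is $SO(4)$;
\item $\cQ(h)\geqslant0$ for every smooth symmetric $2$-tensor $h$ of finite energy.
\end{enumerate}
\end{theorem}

The manifold has $\pi_1(M)=\Z$ and one Kasner end. Its universal cover $\widetilde M$ is the Myers/Korotkin-Nicolai metric with rods of equal length, as constructed by Khuri-Reiris-Weinstein-Yamada \cite{KRWY}. What is new is the stability of a suitable quotient. We divide by a screw motion which shifts by one rod and exchanges the two circle actions. The destabilizing tensor of \cite{Oz} is attached to one of these actions and does not descend to $M$. On the quotient by a shift of two rods it does descend, and we show that it accounts for the whole instability.

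\begin{theorem}\label{thm:index}
On the quotient of $\widetilde M$ by the translation by two rods, $\cQ$ has Morse index one.
\end{theorem}

\subsection{Holonomy reduction without a Killing field}

Call $(M^4,g)$ \emph{fibered ALF} if, outside a compact set, it is a principal circle bundle over the complement of a ball in $\R^3$, with
\[
 b=dx_1^2+dx_2^2+dx_3^2+\eta^2,\qquad |\nabla_b^j(g-b)|_b=\cO(r^{-1-j})\quad\text{for }j\geqslant0.
\]
Here $\eta$ is a constant multiple of a connection form pulled back from a circle bundle over $S^2$. These are ALF ends in the sense of \cite{BG,Oz}, for which the model Killing field generates a free circle action. A spin structure on $M$ is \emph{standard at infinity} if the frame dual to $(\eta,dx_1,dx_2,dx_3)$ lifts to it. If the degree of the bundle is odd, the end has only one spin structure, and this condition is automatic.

\begin{theorem}\label{thm:spin}
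Let $(M^4,g)$ be a complete, connected, Ricci-flat, fibered ALF manifold with a spin structure that is standard at infinity. Then $g$ is hyperk\"ahler. In particular it is linearly stable, and \eqref{eq:dichotomy} holds without assuming a Killing field.
\end{theorem}

This is an ALF counterpart of Nakajima's theorem on ALE spaces \cite{Nakajima}. There the mass vanishes and Witten's identity \cite{Witten} produces a parallel spinor. Here the mass need not vanish, and a further argument is required.

\subsection{Idea of the proofs}

For Theorem~\ref{thm:main}, we replace $\cQ$ by a form $\cF\leqslant\cQ$ which is invariant under diffeomorphisms and conformal changes. It is the Hessian of the Euclidean action maximized over the conformal factor, in the spirit of \cite{GHP}. We then expand in Fourier modes for the torus action on a finite cover of $M$.

An invariant perturbation can be put in Weyl coordinates, where the Hessian is a Dirichlet integral. This mechanism goes back to Brill \cite{Brill}; see \cite{AKK} for toric $4$-manifolds. It fails only for perturbations that change the relative lengths of the rods, and the screw motion excludes these.

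The remaining modes take more work. We adapt to $\cF$ the classical device of replacing an odd function by its absolute value. For metrics, the mirror must first be made minimal. We also use that the kinetic part of the action is nonnegative on minimal slices, as in Prabhu-Wald \cite{PW}. This leaves a single Fourier mode. It is treated in a variant of Weyl coordinates in which the rotation axis is allowed to move.

For Theorem~\ref{thm:spin}, we compute the mass both with harmonic spinors and with harmonic vector fields, as in \cite{Witten,Dai,Minerbe}. Multiplying spinors of opposite chirality then gives vector fields whose energy is too small, unless one of the spinors is parallel.

\section{A quotient of the periodic Schwarzschild metric}\label{sec:metric}

\subsection{The metric}

We use the case $n=2$ of \cite[Theorems~1 and~4, Section~4.1]{KRWY}.

\begin{proposition}[\cite{KRWY}]\label{prop:KRWY}
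There is a complete, simply connected Ricci-flat manifold $(\widetilde M^4,g)$ with an isometric $T^2$-action whose orbit space is the half-plane $\{(\rho,z):\rho\geqslant0\}$, and
\[
 g=g_B+a_1^2\,d\phi_1^2+a_2^2\,d\phi_2^2,\qquad g_B=e^{2\alpha}(d\rho^2+dz^2),\qquad a_1a_2=\rho,
\]
with $\phi_j\in\R/2\pi\Z$. The functions $a_1,a_2,\alpha$ of $(\rho,z)$ have the following properties.
\begin{enumerate}
\item The zero set of $a_1$ is $\{\rho=0,\ \sin z\leqslant0\}$, and that of $a_2$ is $\{\rho=0,\ \sin z\geqslant0\}$.
\item They are even about $z=\pm\frac\pi2$. The shift $z\mapsto z+\pi$ exchanges $a_1,a_2$ and preserves $\alpha$.
\item As $\rho\to\infty$, the functions $a_j^2/\rho$ and $\rho^{1/2}e^{2\alpha}$ converge exponentially fast, with all derivatives, to positive constants.
\end{enumerate}
\end{proposition}

Let us explain the normalization. In \cite{KRWY}, the function $u_j=2\log a_j$ is, up to a constant, the renormalized Newtonian potential of the intervals in (i). The sum $u_1+u_2-2\log\rho$ is constant, and $\alpha$ is a $2\pi$-periodic solution of
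\[
 \alpha_\rho=\frac\rho8\sum_j\bigl(u_{j,\rho}^2-u_{j,z}^2\bigr)-\frac1{2\rho},\qquad
 \alpha_z=\frac\rho4\sum_ju_{j,\rho}u_{j,z}.
\]
We choose the constants so that $u_2(\rho,z)=u_1(\rho,z+\pi)$ and $a_1a_2=\rho$. Then $\alpha(\rho,z+\pi)-\alpha(\rho,z)$ is constant, and it is zero by periodicity. The cone angles along the two families of intervals therefore agree. The additive constant in $\alpha$ makes both equal to $2\pi$.

The intervals in (i) are the \emph{rods}, the spheres above them are the \emph{bolts}, and their endpoints are the \emph{corners}. Near an interior point of a rod where $a_j=0$, smooth coordinates are $\rho e^{i\phi_j}$, $z$ and the other angle. Near the corner $z=0$, write
\begin{equation}\label{eq:corner}
 w=z+i\rho=s^2,\qquad s=s_1+is_2,\qquad s_1,s_2\geqslant0.
\end{equation}
Then $(s_1e^{i\phi_1},s_2e^{i\phi_2})$ are smooth coordinates, and $a_j/s_j$ is a positive smooth function of $(s_1^2,s_2^2)$.

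By (iii), the end is asymptotic to the Kasner metric with exponents $(\frac23,\frac23,-\frac13)$. We take $r=(1+\rho^2)^{3/8}$. At infinity, up to factors bounded above and below,
\begin{equation}\label{eq:asymptotics}
 a_j\approx\rho^{1/2},\qquad |\Rm|\approx r^{-2},\qquad dv\approx\rho^{1/2}\,d\rho\,dz\,d\phi_1d\phi_2 .
\end{equation}

\begin{lemma}\label{lem:gradient}
One has $|da_j|\leqslant1$.
\end{lemma}

\begin{proof}
Write $g=a^2d\phi_j^2+\bar g$ on $\{a>0\}$, where $a=a_j$. The static equations $\bar\Delta a=0$ and $\Ric_{\bar g}=a^{-1}\bar\nabla^2a$, together with Bochner's formula, give
\[
 -\bar\Delta|da|^2=2|\bar\nabla^2a|^2+a^{-1}\langle da,d|da|^2\rangle.
\]
The function $|da|$ is periodic in $z$, equals $1$ on $\{a=0\}$ and tends to $0$ as $\rho\to\infty$. The maximum principle concludes.
\end{proof}

\subsection{The quotient and its symmetries}

By (ii), the screw motion
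\[
 \tau(\rho,z,\phi_1,\phi_2)=(\rho,\ z+\pi,\ \phi_2,\ -\phi_1)
\]
is an isometry of $\widetilde M$. It preserves the orientation and generates a free proper action of $\Z$. Set
\[
 M=\widetilde M/\langle\tau\rangle,\qquad N=\widetilde M/\langle\tau^4\rangle.
\]
The fourfold cover $N$ of $M$ is obtained by taking $z\in\R/4\pi\Z$. Until the end of Section~\ref{sec:proof} we work on $N$.

Let $\cW$ be the Hilbert space of symmetric $2$-tensors, or of functions, with $\nabla h\in L^2$ and $h/r\in L^2$. A \emph{test tensor} is a smooth tensor with compact support in $\{\rho>0\}$. Test tensors are dense in $\cW$ by Lemma~\ref{lem:density}.

The group $G=O(2)\times O(2)\times(\Z/2)^2$ acts isometrically on $N$, by rotations and reflections of the two angles and by the commuting reflections $z\mapsto\pm\pi-z$. One reflection plays a special role:
\[
 \iota:\phi_2\longmapsto-\phi_2 .
\]
A \emph{sector} is an isotypic component for a closed subgroup of $G$. Projection to a sector is a weighted average over isometries. It therefore commutes with natural operators and preserves test tensors. A sector of $\cW$ is \emph{unstable} if $\cQ$ takes a negative value on it.

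Let $K_j=\partial_{\phi_j}$. For integers $m,n\geqslant0$, a tensor has \emph{type} $(m,n)$ if $\cL_{K_1}^2h=-m^2h$ and $\cL_{K_2}^2h=-n^2h$. Different types are $\cQ$-orthogonal, and so are the even and odd parts for a reflection. If $n\neq0$, the rotation of $\phi_2$ by $\pi/2n$ exchanges the $\iota$-even and $\iota$-odd tensors of type $(m,n)$. The analogous statement holds for $\phi_1$ when $m\neq0$.

\section{A gauge-invariant stability form}\label{sec:form}

\subsection{Removing the conformal factor}

Put $\omega(h)=\delta h+d\tr h$, so that $\delta\omega(h)$ is the linearized scalar curvature, and
\[
 \cH(h)=\cQ(h)-2\|\delta h\|^2-2\langle\delta h,d\tr h\rangle_{L^2}-\|d\tr h\|^2 .
\]
For a compactly supported deformation $g_t$ with velocity $h$, the second variation formula at a Ricci-flat metric \cite[Chapter~4]{Besse} reads
\begin{equation}\label{eq:second-variation}
 \int\Scal_{g_t}dv_{g_t}=-\frac{t^2}4\,\cH(h)+\cO(t^3).
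\end{equation}
Let $P$ be the $L^2$ projection onto the closure of $dC_c^\infty(N)$. We define a continuous quadratic form on $\cW$ by
\[
 \cF(h)=\cH(h)+\tfrac23\|P\omega(h)\|^2 .
\]

\begin{lemma}\label{lem:F}
\leavevmode
\begin{enumerate}
\item One has $\cF(h+fg+\cL_Xg)=\cF(h)$ if $f\in\cW$ and $X$ is a smooth vector field with $r^{j-2}\nabla^jX\in L^2$ for $j=0,1,2$.
\item One has $\cH\leqslant\cF\leqslant\cQ$.
\item A sector is unstable if and only if $\cF$ takes a negative value on it.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(fg)=3\,df$ and
\[
 \cH(h+fg)=\cH(h)-4\langle\omega(h),df\rangle_{L^2}-6\|df\|^2,
\]
which gives the invariance under $fg$. For compactly supported $X$, the tensor $\cL_Xg$ lies in the kernel of $\cH$, and $\omega(\cL_Xg)=\delta dX^\flat$ is annihilated by $P$. For general $X$, the cutoffs $\eta_L$ of Appendix~\ref{sec:appendix} satisfy $\cL_{\eta_LX}g\to\cL_Xg$ in $\cW$. This proves (i).

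Let $h_0$ be the traceless part of $h$. By (i),
\begin{equation}\label{eq:sandwich}
 \cQ(h_0)-2\|\delta h_0\|^2\leqslant\cF(h)\leqslant\cQ(h_0)-\tfrac43\|\delta h_0\|^2 .
\end{equation}
Since $\cQ(h)=\cQ(h_0)+\frac14\|d\tr h\|^2$, we obtain (ii).

For (iii), consider the operator $X\mapsto\delta(\cL_Xg)_0=(\nabla^*\nabla+\frac12d\delta)X^\flat$ on compactly supported fields. If $Y\in L^2$ is orthogonal to its range, then $Y$ is a smooth solution of the homogeneous equation. Testing against $\eta_L^2Y$ gives
\[
 \|\nabla(\eta_LY)\|^2\leqslant\tfrac32\int|d\eta_L|^2|Y|^2\,dv\longrightarrow0 .
\]
So $Y$ is parallel, and it vanishes because the volume is infinite. The range is therefore dense in $L^2$. Given $h$ in a sector with $\cF(h)<0$, we can thus choose $X$ in that sector so that $\delta(h+\cL_Xg)_0$ is as small as we like. Then \eqref{eq:sandwich} gives $\cQ((h+\cL_Xg)_0)<0$. The converse follows from (ii).
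\end{proof}

\subsection{Three formulae for the Hessian}

\begin{lemma}\label{lem:twist}
If $h\in\cW$ is invariant under $K_j$ and odd under $\phi_j\mapsto-\phi_j$, then $\cH(h)\geqslant0$.
\end{lemma}

\begin{proof}
We may assume that $h$ is a test tensor. Write $g=a_j^2d\phi_j^2+\bar g$. Then $h$ is the velocity of $g_t=a_j^2(d\phi_j+tA)^2+\bar g$, for a $1$-form $A$ on the slices $\{\phi_j=\mathrm{const}\}$. O'Neill's formula gives $\Scal_{g_t}=-\frac{t^2}2a_j^2|dA|^2\leqslant0$, and \eqref{eq:second-variation} applies.
\end{proof}

\begin{lemma}\label{lem:Weyl}
Let $h\in\cW$ be locally bounded and of the form
\begin{equation}\label{eq:Weyl-form}
 h=\lambda\,g_B+u\,(a_1^2d\phi_1^2-a_2^2d\phi_2^2),
\end{equation}
where $\lambda,u$ are smooth functions of $(\rho,z)$ for $\rho>0$. Then $\cH(h)\geqslant0$.
\end{lemma}

\begin{proof}
Invariant cutoffs preserve \eqref{eq:Weyl-form}, so by Lemma~\ref{lem:density} we may assume that $h$ is a test tensor. It is the velocity of the metrics $g_t$ obtained by replacing $(\alpha,a_1,a_2)$ with
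\[
 (\hat\alpha,\hat a_1,\hat a_2)=(\alpha+t\lambda/2,\ e^{tu/2}a_1,\ e^{-tu/2}a_2).
\]
Let $D$ be the Euclidean gradient in $(\rho,z)$ and let $D^2=\partial_\rho^2+\partial_z^2$. The scalar curvature of a doubly warped product is given by
\[
 \Scal_{g_t}dv_{g_t}=2\bigl(-\hat a_1\hat a_2D^2\hat\alpha-D^2(\hat a_1\hat a_2)+D\hat a_1\cdot D\hat a_2\bigr)\,d\rho\,dz\,d\phi_1d\phi_2 .
\]
Since $\hat a_1\hat a_2=\rho$, only the last term contributes at order $t^2$. It gives $\cH(h)=2\|du\|^2$.
\end{proof}

For the third formula, fix $j$, put $(a,\phi)=(a_j,\phi_j)$, and write $g=a^2d\phi^2+\bar g$ on $\{a>0\}$. A tensor which has frequency one in $\phi$ and is odd under $\phi\mapsto-\phi$ has the form
\begin{equation}\label{eq:frequency-one}
 h=\sin\phi\;h'+\cos\phi\,(\beta\otimes d\phi+d\phi\otimes\beta).
\end{equation}
Here $\beta$ is a $1$-form on the slices, and $h'$ is invariant under all rotations and reflections of $\phi$. Let $\bar h'$ be the restriction of $h'$ to the slices, and set
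\[
 \Theta=\bar h'-\cL_{\beta^\sharp}\bar g .
\]

\begin{lemma}\label{lem:slicing}
Let $h$ be as in \eqref{eq:frequency-one}, with $\nabla h\in L^2$ and $h/a\in L^2$. Then $h'\in\cW$, $\Theta/a\in L^2$, and
\begin{equation}\label{eq:slicing}
 2\cH(h)=\cH(h')+\|a^{-1}\Theta\|^2-\|a^{-1}\tr\Theta\|^2 .
\end{equation}
Moreover, on $\{a>0\}$,
\begin{equation}\label{eq:slicing-scal}
 \delta\omega(h)=\sin\phi\,\bigl(\delta\omega(h')+a^{-2}\tr\Theta\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Consider a metric with lapse $\ell$, shift $Z$ and slice metrics $\gamma$. The slices have second fundamental form $A=\frac1{2\ell}(\partial_\phi\gamma-\cL_Z\gamma)$, and the Gauss and Riccati equations give
\[
 \Scal=\Scal_\gamma+2\ell^{-1}\Delta_\gamma\ell-2\ell^{-1}(\partial_\phi-Z)\tr A-(\tr A)^2-|A|^2 .
\]
The first two terms form the scalar curvature of the static metric obtained by freezing $\phi$ in $\ell$ and $\gamma$. When $A$ has compact support, the other terms have the same integral as $(\tr A)^2-|A|^2$.

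Take $\ell^2d\phi^2+\gamma=g+t\sin\phi\,h'$ and $Z=t\cos\phi\,\beta^\sharp$. This path has velocity $h$, and $A=\frac t{2a}\cos\phi\,\Theta+\cO(t^2)$. The terms of order $t$ give \eqref{eq:slicing-scal}. If $h$ is smooth with compact support in $\{a>0\}$, the terms of order $t^2$ give \eqref{eq:slicing}, since $\sin^2\phi$ and $\cos^2\phi$ have mean $\frac12$.

By Lemma~\ref{lem:gradient} and $a\leqslant Cr$, the norms $\|h\|_{\cW}$, $\|h'\|_{\cW}$ and $\|\Theta/a\|$ are bounded by a multiple of $\|\nabla h\|+\|h/a\|$. Fix $\theta\in C_c^\infty(\R)$ equal to $1$ near $0$. The tensors $\theta(L^{-1}\log a)h$ have compact support in $\{a>0\}$ and converge to $h$ in the latter norm as $L\to\infty$. The general case follows by smoothing.
\end{proof}

\section{Reflections and the reduction to one Fourier mode}\label{sec:reflection}

Let $\cS_*$ be the sector of tensors of type $(0,1)$ which are odd under $\iota$, and even under $\phi_1\mapsto-\phi_1$ and $z\mapsto\pm\pi-z$. This section proves the following reduction.

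\begin{proposition}\label{prop:reduction}
If some type $(m,n)\neq(0,0)$ is unstable on $N$, then so is $\cS_*$.
\end{proposition}

\subsection{High frequencies}

\begin{lemma}\label{lem:high}
If the type $(m,n)$ is unstable and $m\geqslant3$, then the type $(1,n)$ is unstable. The same holds for the second index.
\end{lemma}

\begin{proof}
Extend $\cQ$ to a Hermitian form. After applying reflections, we find a $T^2$-invariant complex test tensor $H$ such that $h_m=e^{i(m\phi_1+n\phi_2)}H$ satisfies $\cQ(h_m)<0$. The only term of $\cQ(h_m)$ that depends on $m$ is $\|a_1^{-1}\nabla_{K_1}h_m\|^2$.

The endomorphism $\nabla K_1$ generates a rotation of speed $|da_1|$ in a single $2$-plane. Hence $\nabla_{K_1}h_m=i(m+J)h_m$, where $J$ is a Hermitian endomorphism of the symmetric $2$-tensors, independent of $m$, with $|J|\leqslant2|da_1|\leqslant2$. Therefore
\[
 (m+J)^2-(1+J)^2=(m-1)(m+1+2J)\geqslant0,
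\]
and $\cQ(h_1)\leqslant\cQ(h_m)<0$.
\end{proof}

\subsection{From odd tensors to even tensors}

Let $\sigma$ be one of the reflections
\[
 \phi_1\mapsto-\phi_1,\qquad \phi_2\mapsto\pi-\phi_2,\qquad z\mapsto\pi-z,\qquad z\mapsto-\pi-z .
\]
Its fixed set $\Sigma$ is a smooth totally geodesic hypersurface, which cuts $N$ into two halves $N_\pm$ exchanged by $\sigma$. Let $\nu$ be the unit normal pointing into $N_+$.

Consider a closed subgroup of $G$ which commutes with $\sigma$, preserves $N_+$ and contains $\iota$. A sector for such a subgroup is \emph{adapted to $\sigma$} if its elements are $\iota$-odd.

The next lemma makes an odd perturbation vanish on $\Sigma$. To first order, it also makes the metric almost scalar-flat and $\Sigma$ almost minimal.

\begin{lemma}\label{lem:normalization}
Let $h$ be a $\sigma$-odd test tensor in an adapted sector, and let $\varepsilon>0$. There is a smooth, compactly supported, $\sigma$-odd tensor $k$ in the same sector such that $k=0$ at every point of $\Sigma$ and
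\[
 \cH(k)\leqslant\cF(h),\qquad \|r\,\delta\omega(k)\|_{L^2(N)}\leqslant\varepsilon,\qquad \|r\,\omega(k)(\nu)\|_{L^2(\Sigma)}\leqslant\varepsilon .
\]
If $\sigma$ is $\phi_1\mapsto-\phi_1$ and $h$ has type $(1,n)$, then $k$ can be chosen of type $(1,n)$.
\end{lemma}

\begin{proof}
Choose a smooth $\sigma$-odd function $t$ with $\nabla t=\nu$ on $\Sigma$, invariant under the subgroup defining the sector. We modify $h$ in three steps. The objects $Z,f,\psi$ below are smooth, compactly supported and chosen in the sector.

First, along $\Sigma$ an odd symmetric tensor has only mixed components, with one entry normal and one tangent. Let $Z$ be a $\sigma$-even vector field equal to $-h(\nu,\cdot)^\sharp$ on $\Sigma$. Then $h+\cL_{tZ}g$ vanishes on $\Sigma$.

Second, add $fg$ with $f$ odd under $\sigma$. This term vanishes on $\Sigma$ and changes $\delta\omega$ by $3\Delta f$. By Lemma~\ref{lem:range}, we can choose $f$ to obtain the bound on $\delta\omega$.

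Third, add $\cL_Xg$, where $X=\psi\nabla t-t\nabla\psi$ and $\psi$ is even under $\sigma$. We have
\[
 \cL_Xg=2\psi\nabla^2t-2t\nabla^2\psi .
\]
This vanishes on $\Sigma$, because $\nabla^2t$ is odd and $|\nabla t|=1$ along $\Sigma$. It does not change $\delta\omega$. Since $dX^\flat=2\,d\psi\wedge dt$, it changes $\omega(\cdot)(\nu)$ on $\Sigma$ by
\[
 (\delta dX^\flat)(\nu)=2\Delta_\Sigma\psi .
\]
By Lemma~\ref{lem:range} on $\Sigma$, we can choose $\psi$ to obtain the last bound.

The resulting tensor satisfies $\cH(k)\leqslant\cF(k)=\cF(h)$.

For the final assertion, take $t=a_1\sin\phi_1$ and $f$ of type $(1,n)$. The rotation of $\phi_1$ by $\pi$ changes the sign of $\nu$ and of every tensor of type $(1,n)$. So the data on $\Sigma$ in the first and third steps are invariant under this rotation. We may therefore take $Z|_\Sigma$ and $\psi|_\Sigma$ invariant under it, and extend them by $K_1$-invariance. The extensions are smooth, since $Z$ vanishes near $\{a_1=0\}$ and $\psi|_\Sigma$ is even across that surface.
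\end{proof}

\begin{lemma}\label{lem:flip}
If the $\sigma$-odd part of an adapted sector is unstable, then so is its $\sigma$-even part.
\end{lemma}

\begin{proof}
Take an odd test tensor $h$ with $\cF(h)<0$, and let $k$ be given by Lemma~\ref{lem:normalization}. Define $\hat k=\pm k$ on $N_\pm$. This tensor is Lipschitz and even, it lies in the sector, and $\cH(\hat k)=\cH(k)$. For an $\iota$-odd function $f\in C_c^\infty(N)$, integration by parts and Lemma~\ref{lem:trace} give
\[
 |\langle\omega(\hat k),df\rangle_{L^2}|\leqslant\int_N|f\,\delta\omega(k)|+2\int_\Sigma|f\,\omega(k)(\nu)|\leqslant C\varepsilon\|df\| .
\]
As $\omega(\hat k)$ is $\iota$-odd, it follows that $\|P\omega(\hat k)\|\leqslant C\varepsilon$. Hence $\cF(\hat k)\leqslant\cF(h)+C\varepsilon^2$, which is negative for small $\varepsilon$. We conclude by Lemma~\ref{lem:F}(iii).
\end{proof}

\begin{lemma}\label{lem:one-to-zero}
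If $n\neq0$ and the type $(1,n)$ is unstable, then so is the type $(0,n)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be $\phi_1\mapsto-\phi_1$. Take a test tensor $h$ of type $(1,n)$, odd under $\sigma$ and $\iota$, with $\cF(h)<0$. Let $k$ be the tensor of type $(1,n)$ given by Lemma~\ref{lem:normalization}.

Since $k$ vanishes on $\Sigma$, which contains $\{a_1=0\}$, we have $k=\sin\phi_1\,k'$ and $|k|\leqslant Ca_1$. So Lemma~\ref{lem:slicing} applies with $\beta=0$. On the slice $\{\phi_1=0\}$, the tangential derivatives of $k$ vanish and $\nabla_\nu k=k'/a_1$. Therefore
\[
 \tr\Theta=a_1\,\omega(k)(\nu).
\]
Now $dv=a_1\,d\phi_1\,dv_{\bar g}$ and $a_1\leqslant Cr$. Thus \eqref{eq:slicing} gives $\cH(k')\leqslant2\cF(h)+C\varepsilon^2$, with $C$ independent of $\varepsilon$.

Let $f$ be a $K_1$-invariant, $\iota$-odd test function. By \eqref{eq:slicing-scal} and Lemma~\ref{lem:trace},
\[
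 \Bigl|\int_Nf\,\delta\omega(k')\,dv\Bigr|\leqslant\sqrt2\,\varepsilon\|f/r\|_{L^2(N)}+2\pi\varepsilon\|f/r\|_{L^2(\Sigma)}\leqslant C\varepsilon\|df\| .
\]
By symmetry and density, $\|P\omega(k')\|\leqslant C\varepsilon$. So $\cF(k')<0$ for small $\varepsilon$, and $k'$ has type $(0,n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
The isometry $\tau$ exchanges the two indices. We may thus assume that $n\neq0$, and restrict to $\iota$-odd tensors.

Suppose that $m=2$. The tensors of this type which are odd under $\phi_1\mapsto-\phi_1$ are also odd under $\phi_1\mapsto\pi-\phi_1$. Apply Lemma~\ref{lem:flip} to the first reflection, keeping the index $n$ and the oddness under the second. We obtain a negative direction which changes sign under the rotation of $\phi_1$ by $\pi$. So some type $(m',n)$ with $m'$ odd is unstable. Together with Lemmas~\ref{lem:high} and~\ref{lem:one-to-zero}, this shows that $(0,n)$ is unstable, whatever the initial value of $m$.

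If $n=2$, we argue in the same way with $\sigma:\phi_2\mapsto\pi-\phi_2$, in the sector of $K_1$-invariant $\iota$-odd tensors. This replaces $n$ by an odd integer. By Lemma~\ref{lem:high}, the type $(0,1)$ is unstable in all cases.

By Lemma~\ref{lem:twist}, a negative direction of type $(0,1)$ can be taken even under $\phi_1\mapsto-\phi_1$. It can also be taken of definite parity under each reflection $z\mapsto\pm\pi-z$. These two reflections commute, and each preserves the halves of the other. At most two further applications of Lemma~\ref{lem:flip} make both parities even.
\end{proof}

\section{Weyl coordinates and proof of the main theorem}\label{sec:proof}

\subsection{A Cauchy-Riemann equation}

Identify a vector field $\zeta=\zeta^z\partial_z+\zeta^\rho\partial_\rho$ on the half-plane with the function $\xi=\zeta^z+i\zeta^\rho$ of $w=z+i\rho$. For a symmetric tensor $h_B$ on the half-plane, the sum $h_B+\cL_\zeta g_B$ is a multiple of $g_B$ exactly when
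\begin{equation}\label{eq:dbar}
 \partial_{\bar w}\xi=q,\qquad q=-\tfrac14e^{-2\alpha}(h_{zz}-h_{\rho\rho}+2ih_{z\rho}).
\end{equation}
Let $q$ be smooth and compactly supported in the open upper half of the cylinder $\mathbb C/L\Z$. Extend it by $q(\bar w)=\overline{q(w)}$, and set
\[
 C_Lq(w)=\frac1L\int_{\mathbb C/L\Z}\cot\frac{\pi(w-w')}L\;q(w')\,dA(w').
\]
Then $\partial_{\bar w}C_Lq=q$. The function $C_Lq$ is holomorphic near the real axis and real on it. It converges exponentially fast to a constant, with all derivatives, as $\rho\to\infty$.

\subsection{Invariant tensors}

Put $e_j=K_j/a_j$. A tensor invariant under $O(2)\times O(2)$ is the sum of a tensor $h_B$ on the half-plane and of multiples of $d\phi_1^2$ and $d\phi_2^2$.

\begin{proposition}\label{prop:invariant}
Let $h$ be a test tensor which is invariant under $O(2)\times O(2)$ and $2\pi$-periodic in $z$, and define $q$ by \eqref{eq:dbar}. If
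\begin{equation}\label{eq:rod-condition}
 C_{2\pi}q(\pi)=C_{2\pi}q(0),
\end{equation}
then $\cF(h)\geqslant0$. Condition \eqref{eq:rod-condition} holds whenever $h$ is $\tau$-invariant.
\end{proposition}

\begin{proof}
The function $\xi=C_{2\pi}q-C_{2\pi}q(0)$ solves \eqref{eq:dbar}, is real on the real axis and vanishes at every corner. We claim that $\zeta$ is a smooth vector field on $N$.

Near the interior of a rod, $\zeta^z$ is even in $\rho$ and $\zeta^\rho$ is odd, as required. In the coordinate $s$ of \eqref{eq:corner}, the field is represented by $\xi(s^2)/2s$. This is an odd holomorphic function with real Taylor coefficients. So $\zeta=\sum_jP_j\,s_j\partial_{s_j}$ with $P_j$ smooth in $(s_1^2,s_2^2)$. The other corners are treated in the same way, which proves the claim.

At infinity, Proposition~\ref{prop:KRWY}(iii) gives $|\nabla^j\zeta|=\cO(\rho^{-1/4}r^{-j})$. By \eqref{eq:asymptotics}, the field $\zeta$ is admissible in Lemma~\ref{lem:F}(i). Put
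\[
 k=h+\cL_\zeta g,\qquad f=-\tfrac12\bigl(k(e_1,e_1)+k(e_2,e_2)\bigr).
\]
The fields $e_j$ are smooth up to the boundary along each surface where both angles are constant. Hence $f$ is locally Lipschitz, and it lies in $\cW$. The tensor $k+fg$ has the form \eqref{eq:Weyl-form}, so
\[
 \cF(h)=\cF(k+fg)\geqslant\cH(k+fg)\geqslant0 .
\]

Finally, if $h$ is $\tau$-invariant, then $q$ is $\pi$-periodic, and so is its convolution $C_{2\pi}q$.
\end{proof}

Geometrically, \eqref{eq:rod-condition} says that consecutive rods keep equal lengths to first order.

\subsection{The last Fourier mode}

In the sector $\cS_*$, smooth vector fields can move the bolts $\{a_2=0\}$. This changes the boundary condition for \eqref{eq:dbar}, and no condition like \eqref{eq:rod-condition} is needed.

\begin{proposition}\label{prop:last-mode}
One has $\cF\geqslant0$ on $\cS_*$.
\end{proposition}

\begin{proof}
Let $h\in\cS_*$ be a test tensor, written as in \eqref{eq:frequency-one} with $(a,\phi)=(a_2,\phi_2)$. Let $q$ be associated with $h'$ by \eqref{eq:dbar}. Since $h$ is even under $z\mapsto\pm\pi-z$, the function $q$ is $2\pi$-periodic and satisfies $q(\pi-\bar w)=\overline{q(w)}$.

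\emph{Step 1: a mixed boundary value problem.}
For $\rho>0$ we have $\sin w\notin[-1,1]$. So the principal square root
\[
 \Phi(w)=\Bigl(1-\frac1{\sin w}\Bigr)^{1/2}
\]
is holomorphic and nowhere zero in the upper half-plane. It is $2\pi$-periodic, tends to $1$ exponentially fast, and satisfies $\Phi(\pi-\bar w)=\overline{\Phi(w)}$. It extends holomorphically across the open rods. It is real on those where $a_1=0$ and imaginary on those where $a_2=0$. Its only zeros there are simple zeros at $\frac\pi2+2\pi\Z$.

Let $\xi_0=C_{2\pi}(\Phi q)$. The cotangent is odd, so $\xi_0(\pi-\bar w)=-\overline{\xi_0(w)}$. As $\xi_0(\frac\pi2)$ is real, it vanishes. Therefore
\[
 \xi=\xi_0/\Phi
\]
solves \eqref{eq:dbar} and extends holomorphically across the open rods. It is real where $a_1=0$ and imaginary where $a_2=0$. Near the corner $w=0$ we have $\xi(s^2)/2s=iB(s^2)$, where $B$ is holomorphic with real Taylor coefficients.

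\emph{Step 2: the gauge transformation.}
With $\zeta$ the vector field of $\xi$, set
\[
 X=\sin\phi\;\zeta+\cos\phi\;\zeta(\log a)\,\partial_\phi .
\]
We check that $X$ is smooth on $N$. Near the corner $w=0$, Step~1 gives
\[
 \zeta=P_1s_1s_2\,\partial_{s_1}+P_2\,\partial_{s_2},\qquad \zeta(\log a)=P_2/s_2+P_3s_2,
\]
with $P_1,P_2,P_3$ smooth in $(s_1^2,s_2^2)$. In the coordinates $x+iy=s_2e^{i\phi}$, this reads
\[
 X=P_2\,\partial_y+yP_1\,s_1\partial_{s_1}+xP_3\,\partial_\phi,
\]
which is smooth. The other corners follow by symmetry. On an open rod where $a_2=0$, the component $\zeta^\rho$ is even in $\rho$ and $\zeta^z$ is odd, and the same computation applies. On an open rod where $a_1=0$, the field $\zeta$ is itself smooth.

At infinity, $\xi$ converges exponentially fast to a constant. Hence $|\nabla^jX|=\cO(\rho^{-1/4-j/2})$, the largest terms coming from derivatives in $\phi$. By \eqref{eq:asymptotics}, the field $X$ is admissible in Lemma~\ref{lem:F}(i).

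The smooth tensor $k=h+\cL_Xg$ lies in $\cS_*$, and its restriction to the $(\rho,z)$-planes is a multiple of $g_B$. We claim that it vanishes on $\{a=0\}$. Above the interior of a rod, put $y=\rho\sin\phi$. At points of the bolt, the symmetries of $\cS_*$ force $k$ to be a multiple of $dy\otimes dz+dz\otimes dy$. This multiple is zero because $k(\partial_\rho,\partial_z)=0$, which proves the claim.

It follows that $f=-\frac12(k(e_1,e_1)+k(e_2,e_2))$ is locally Lipschitz and vanishes on $\{a=0\}$. Set $k_0=k+fg$. At infinity, $|k_0|/a+|\nabla k_0|=\cO(\rho^{-5/4})$, which is square-integrable. So $\cF(k_0)=\cF(h)$ and Lemma~\ref{lem:slicing} applies to $k_0$. By construction, $k_0'$ has the form \eqref{eq:Weyl-form}.

\emph{Step 3: making the slices almost minimal.}
Let $v$ be a smooth $T^2$-invariant function with compact support in $\{a>0\}$, and set
\begin{align*}
 k_v&=k_0+\cL_{v\cos\phi\,\partial_\phi}g+v\sin\phi\;g\\
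 &=k_0+v\sin\phi\,(g-2a^2d\phi^2)+a^2\cos\phi\,(dv\otimes d\phi+d\phi\otimes dv).
\end{align*}
The tensor $k_v'$ still has the form \eqref{eq:Weyl-form}, and the associated $\Theta_v$ satisfies
\[
 \tr\Theta_v=\tr\Theta_0+\Lambda v,\qquad \Lambda v=3v-2\dive_{\bar g}(a^2\bar\nabla v).
\]
Lemmas~\ref{lem:F}, \ref{lem:Weyl} and~\ref{lem:slicing} give
\[
 2\cF(h)\geqslant2\cH(k_v)\geqslant-\|a^{-1}(\tr\Theta_0+\Lambda v)\|^2 .
\]
It remains to show that the right-hand side can be made arbitrarily close to zero.

Suppose not. By orthogonal projection, there is then a nonzero invariant function $u$ on the slice with $\Lambda u=0$ and $\int au^2<\infty$, where integrals are taken with respect to $\bar g$. It is smooth by elliptic regularity. For compactly supported $\eta$, testing against $\eta^2u$ gives
\[
 3\int\eta^2u^2\leqslant2\int a^2|d\eta|^2u^2 .
\]
Take $\eta=a^{1/2}\theta(L^{-1}\log a)$, with $\theta$ as in the proof of Lemma~\ref{lem:slicing}. By Lemma~\ref{lem:gradient}, we have $a^2|d\eta|^2\leqslant a(\frac12\theta+L^{-1}\theta')^2$. Letting $L\to\infty$ yields $3\int au^2\leqslant\frac12\int au^2$, a contradiction.
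\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $M$ is complete, oriented and Ricci-flat. By \eqref{eq:asymptotics}, its curvature is nonzero, decays quadratically and lies in $L^2$. The isometry $\iota$ of $\widetilde M$ reverses the orientation, so neither $W^+$ nor $W^-$ vanishes identically. A nonzero traceless symmetric endomorphism of $\Lambda^\pm$ has rank at least two, so its image generates the Lie algebra $\Lambda^\pm$. By the Ambrose-Singer theorem, the holonomy group is $SO(4)$.

By \eqref{eq:asymptotics}, a smooth tensor of finite energy on $M$ lifts to a $\tau$-invariant element $h$ of $\cW$. By density, we may assume that $h$ is a test tensor. Its components of type $(m,n)\neq(0,0)$ contribute nonnegatively to $\cQ$, by Propositions~\ref{prop:reduction} and~\ref{prop:last-mode}. So do the components of type $(0,0)$ which are odd in one of the angles, by Lemma~\ref{lem:twist}. Therefore
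\begin{equation}\label{eq:average}
 \cQ(h)\geqslant\cQ(h^{\mathrm{av}})\geqslant\cF(h^{\mathrm{av}}),
\end{equation}
where $h^{\mathrm{av}}$ is the average of $h$ over $O(2)\times O(2)$. Since $\tau$ normalizes this group, $h^{\mathrm{av}}$ is $\tau$-invariant. Proposition~\ref{prop:invariant} gives $\cQ(h)\geqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Inequality \eqref{eq:average} holds for every test tensor on $N$. For $2\pi$-periodic ones, \eqref{eq:rod-condition} is a single real linear condition on $h^{\mathrm{av}}$. So $\cQ\geqslant0$ on a subspace of codimension at most one of the test tensors, and the index is at most one. It is at least one by \cite[Theorem~1.10 and Section~2.3]{Oz}, which provide a tensor of finite energy with $\cQ<0$.
\end{proof}

\begin{remark}
Stability persists for perturbations that do not decay. Let $h$ be smooth and bounded on $M$, with $\langle\cE h,h\rangle$ integrable. Quadratic volume growth provides cutoffs $\eta\to1$ with $\|d\eta\|\to0$. The identity $\cQ(\eta h)=\int\eta^2\langle\cE h,h\rangle+|d\eta|^2|h|^2$ then gives $\int\langle\cE h,h\rangle\geqslant0$.
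\end{remark}

\section{Harmonic spinors on ALF manifolds}\label{sec:spin}

In this section $(M,g)$ is as in Theorem~\ref{thm:spin}, and $r=|x|$ on the end. Let $\partial_0,\dots,\partial_3$ be the frame dual to $(\eta,dx_1,dx_2,dx_3)$. Put $h=g-b$ and $\epsilon_a=(1+h)^{-1/2}\partial_a$. The frame $(\epsilon_a)$ is $g$-orthonormal, with $\nabla\epsilon_a=\cO(r^{-2})$. Indices $a,c$ run from $0$ to $3$, and $i,j$ from $1$ to $3$. We write $\oint$ for the limit as $R\to\infty$ of the integral over $\{r=R\}$, and $\nu$ for the outer normal.

Let $\cW$ again denote the sections $s$ with $\nabla s,s/r\in L^2$. By Hardy's inequality, it is the completion of $C_c^\infty$ for the norm $\|\nabla s\|$. If $s_0$ has constant coefficients in our frame near infinity, the class $s_0+\cW$ thus contains a unique minimizer of $\|\nabla s\|^2$. It satisfies $\nabla^*\nabla s=0$. We also recall that every $L^2$ solution of this equation is parallel, hence zero.

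\subsection{Vector fields and the mass}

Since $\Ric=0$, every vector field $Y$ satisfies
\[
 \tr(\nabla Y\circ\nabla Y)-(\dive Y)^2=\dive\bigl(\nabla_YY-(\dive Y)Y\bigr).
\]
So the integral of the left-hand side is constant on $\epsilon_a+\cW$, with value
\[
 B_a=\oint\langle\nabla_{\epsilon_a}\epsilon_a-(\dive\epsilon_a)\epsilon_a,\nu\rangle .
\]
The divergence of the minimizer in this class is an $L^2$ harmonic function, so it vanishes. It follows that
\begin{equation}\label{eq:capacity}
 \|\nabla Y\|^2\geqslant|B_a|\qquad\text{for all }Y\in\epsilon_a+\cW .
\end{equation}
As $\sum_a(\dive\epsilon_a)\epsilon_a=-\sum_a\nabla_{\epsilon_a}\epsilon_a$, we may define
\[
 \mu=\frac12\sum_aB_a=\oint\sum_a\langle\nabla_{\epsilon_a}\epsilon_a,\nu\rangle .
\]
The next lemma is a form of the equality of the Komar and ADM masses \cite{Beig}.

\begin{lemma}\label{lem:Komar}
One has $B_0=-\mu$. Consequently $\sum_a|B_a|\geqslant4\mu$.
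\end{lemma}

\begin{proof}
The fields $\partial_a$ are geodesic for $b$, and the connection coefficients of $b$ are $\cO(r^{-2})$. Hence, without summation,
\[
 \langle\nabla_{\epsilon_a}\epsilon_a,\epsilon_c\rangle=\tfrac12(\partial_ah_{ac}-\partial_ch_{aa})+\cO(r^{-3}).
\]
Derivatives along $\partial_0$ integrate to zero on the fibers. Summing over $i,j$, we get
\begin{equation}\label{eq:fluxes}
 2B_0=-\oint\partial_ih_{00}\,\nu_i,\qquad
 2\mu=\oint(\partial_jh_{ij}-\partial_ih_{jj}-\partial_ih_{00})\,\nu_i .
\end{equation}
Let $\gamma_{ij}$ be the fiber average of $\delta_{ij}+h_{ij}+h_{00}\delta_{ij}$. This is an asymptotically Euclidean metric of order one near infinity in $\R^3$. Expand the Ricci tensors to first order in $h$. The quadratic terms and the terms involving $d\eta$ are $\cO(r^{-4})$, and those containing $\partial_0$ average to zero. We find that $(\Ric_\gamma)_{ij}$ is the fiber average of $(\Ric_g)_{ij}+(\Ric_g)_{00}\delta_{ij}$, up to $\cO(r^{-4})$. Thus $\Ric_\gamma=\cO(r^{-4})$.

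For an asymptotically Euclidean $3$-metric of order greater than $\frac12$ with integrable scalar curvature, one has \cite{MT}
\[
 \oint(\partial_j\gamma_{ij}-\partial_i\gamma_{jj})\,\nu_i=-2\oint\bigl(\Ric_\gamma-\tfrac12\Scal_\gamma\gamma\bigr)(r\partial_r,\nu).
\]
Here the right-hand side vanishes. Therefore $\oint(\partial_jh_{ij}-\partial_ih_{jj}-2\partial_ih_{00})\nu_i=0$, which by \eqref{eq:fluxes} reads $\mu+B_0=0$. Finally, $\sum_a|B_a|\geqslant\sum_aB_a-2B_0=4\mu$.
\end{proof}

\subsection{Products of spinors of opposite chirality}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Identify $\mathrm{Spin}(4)$ with pairs $(p_+,p_-)$ of unit quaternions. They act on the half-spinors $S^\pm=\mathbb H$ by left multiplication by $p_\pm$, and on $\R^4=\mathbb H$ by $q\mapsto p_+q\bar p_-$. By assumption the frame $(\epsilon_a)$ lifts to the spin structure. The lift defines unit spinors $\psi_0^\pm=1$ on the end.

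Let $\psi^\pm$ minimize the energy in $\psi_0^\pm+\cW$, and put $v_\pm=|\psi^\pm|^2$. Pointwise projection to the unit ball preserves this class and does not increase the energy. Hence
\[
 v_\pm\leqslant1,\qquad 1-v_\pm\in\cW,\qquad \Delta v_\pm=-2|\nabla\psi^\pm|^2 .
\]
The Dirac operator satisfies $D^2=\nabla^*\nabla$. So $D\psi^\pm$ is an $L^2$ solution of $\nabla^*\nabla s=0$, and it vanishes. The Lichnerowicz-Witten identity \cite{Witten} then gives
\[
 \|\nabla\psi^\pm\|^2=\oint\langle\psi_0^\pm,\nabla_\nu\psi_0^\pm+\nu\cdot D\psi_0^\pm\rangle .
\]
The integrand equals $\frac12\sum_a\langle\nabla_{\epsilon_a}\epsilon_a,\nu\rangle$ plus the contribution of Clifford products of four orthogonal vectors. Such products act on $S^+$ and $S^-$ by opposite scalars. Adding the two identities, we obtain
\begin{equation}\label{eq:Witten}
 \|\nabla\psi^+\|^2+\|\nabla\psi^-\|^2=\mu .
\end{equation}
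Integration by parts against $1-v_\mp$ gives
\begin{equation}\label{eq:I}
 I:=\frac12\int_M\langle dv_+,dv_-\rangle=\int_M(1-v_-)|\nabla\psi^+|^2=\int_M(1-v_+)|\nabla\psi^-|^2\geqslant0 .
\end{equation}
This is a spinorial analogue of the identity for the two Ernst potentials in \cite[Section~4]{Oz}.

Let $(q_0,\dots,q_3)$ be the standard basis of $\mathbb H$. The products $Y_a=\psi^+q_a\overline{\psi^-}$ are global vector fields, and $Y_a\in\epsilon_a+\cW$ because $\psi^\pm$ are bounded. Since $\sum_aq_ap\bar q_a=4\operatorname{Re}p$ for $p\in\mathbb H$, we have
\[
 \frac14\sum_a|\nabla Y_a|^2=v_-|\nabla\psi^+|^2+v_+|\nabla\psi^-|^2+\frac12\langle dv_+,dv_-\rangle .
\]
By \eqref{eq:Witten} and \eqref{eq:I}, the integral of the right-hand side is $\mu-I$. By \eqref{eq:capacity} and Lemma~\ref{lem:Komar}, the integral of the left-hand side is at least $\mu$. Hence $I=0$.

By the strong maximum principle, either $v_-\equiv1$ or $v_-<1$ everywhere. In the first case $\psi^-$ is parallel. In the second, \eqref{eq:I} shows that $\psi^+$ is parallel. A nonzero parallel half-spinor reduces the holonomy to $SU(2)$, so $g$ is hyperk\"ahler. Its stability follows from the factorization of $\cE$ in \cite{DWW}.
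\end{proof}

\section{Remarks on the remaining cases}

The proof of Theorem~\ref{thm:main}(ii) applies unchanged to the quotient of $\widetilde M$ by $(\rho,z,\phi_1,\phi_2)\mapsto(\rho,z+\pi,\phi_2,\phi_1)$. That manifold is not orientable, and it carries the unbounded Killing field $K_1+K_2$. So a Killing field alone does not force a stable complete Ricci-flat $4$-manifold to be locally hyperk\"ahler.

Our example is not simply connected, and its finite cover $N$ is unstable. We do not decide Question~\ref{quest} for simply connected instantons, nor for ALE ends. For ALF ends, \eqref{eq:dichotomy} now holds under the hypotheses of either \cite[Theorem~1.2]{Oz} or Theorem~\ref{thm:spin}, and we have not proved it in general. The spin hypothesis cannot be dropped from Theorem~\ref{thm:spin}: Taub-bolt is not spin, and the spin structure of Schwarzschild is not standard at infinity.

\appendix

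\section{Analysis on the Kasner end}\label{sec:appendix}

We return to the manifold $N$. Let $\eta_L=\eta(r/L)$, where $\eta$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By Proposition~\ref{prop:KRWY}(iii), we have $|\nabla^j\eta_L|\leqslant Cr^{-j}$ for $j=1,2$.

\begin{lemma}\label{lem:density}
Every locally bounded $h\in\cW$ is a limit in $\cW$ of its products with $T^2$-invariant cutoffs compactly supported in $\{\rho>0\}$. Test tensors are dense in $\cW$.
\end{lemma}

\begin{proof}
For any $h\in\cW$, we have $\eta_Lh\to h$ because $h/r\in L^2$. In particular, smooth compactly supported tensors are dense. The set $\{\rho=0\}$ is a finite union of compact surfaces, which have codimension two. Logarithmic cutoffs in $a_1$ and $a_2$ vanish near it and have arbitrarily small Dirichlet energy. Multiplying a bounded tensor by them gives the claim.
\end{proof}

In the next two lemmas, $\Sigma$ is one of the mirrors of Section~\ref{sec:reflection}.

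\begin{lemma}\label{lem:trace}
Every $\iota$-odd function $f\in C_c^\infty(N)$ satisfies
\[
 \|f/r\|_{L^2(N)}+\|f/r\|_{L^2(\Sigma)}\leqslant C\|df\|_{L^2(N)} .
\]
\end{lemma}

\begin{proof}
The function $f$ has mean zero on the orbits of $K_2$, so Wirtinger's inequality gives $\|f/a_2\|\leqslant\|df\|$. This bounds the first term. With the trace theorem, it also bounds the second term on $\{\rho\leqslant1\}$.

On $\{\rho\geqslant1\}$, the coordinate circles orthogonal to $\Sigma$ have length $\ell\approx\rho^{1/2}$ or $\ell\approx\rho^{-1/4}$. On each of them, $\sup f^2\leqslant C\int(\ell^{-1}f^2+\ell|df|^2)$. As $r^2\approx\rho^{3/2}$, in both cases $r^{-2}\ell^{-1}\leqslant Ca_2^{-2}$ and $r^{-2}\ell\leqslant C$. Multiplying by $r^{-2}$ and integrating over $\Sigma$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:range}
Let $S$ be $N$ or $\Sigma$, and let $p\in C_c^\infty(S)$ be $\iota$-odd. Then $\|r(p-\Delta_S\psi)\|_{L^2(S)}$ can be made arbitrarily small with $\psi\in C_c^\infty(S)$. If $p$ lies in a sector for a group preserving $S$, then $\psi$ can be chosen in that sector.
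\end{lemma}

\begin{proof}
Otherwise, orthogonal projection yields a nonzero $\iota$-odd harmonic function $u$ on $S$ with $u/r\in L^2(S)$. Then
\[
 \int_S|d(\eta_Lu)|^2=\int_S|d\eta_L|^2u^2\longrightarrow0,
\]
so $u$ is locally constant. Since $\iota$ preserves each component of $S$, we get $u=0$, a contradiction. The last assertion follows by projecting $\psi$ to the sector.
\end{proof}

\end{document}
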